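\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Leb}{\mathcal{L}^{n+1}}

\title{Anisotropic curvature measures and Wulff shapes:\\ a proof by Minkowski formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a convex body in $\R^{n+1}$ is a dilated and translated Wulff shape if one of its anisotropic curvature measures of order less than $n$ is proportional to the one of order $n$. The proof uses neither a Heintze--Karcher inequality nor the Alexandrov--Fenchel inequalities.
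\end{abstract}

\section{Introduction}

\paragraph{} The early characterizations of the sphere by a constant mean curvature function are computations with the support function. They are due to Jellett (1853), S\"uss (1929) and Hsiung \cite{Hsi54}, and He and Li \cite{HL08} gave anisotropic versions. They apply to smooth star-shaped hypersurfaces and need only Minkowski's integral formulae and inequalities between symmetric functions. The Heintze--Karcher inequality entered the subject later, as a way of dispensing with star-shapedness; see \cite{MR91}.

\paragraph{} On a convex body with singular boundary, Federer's curvature measures \cite{Fed59} take the place of the mean curvatures. Schneider \cite{Sch79} showed that only for balls can a lower order curvature measure be proportional to the area measure. Andrews and Wei used this to identify the limits of certain curvature flows, and asked for an anisotropic version in \cite[Conjecture 8.2]{AW21}.

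Let $\phi$ be a uniformly convex $\mathcal{C}^2$-norm on $\R^{n+1}$, with dual norm $\phi^\ast$ and Wulff shape $\mathcal{W}^\phi=\{\phi^\ast=1\}$. For a convex body $C$ put $\bm{\delta}^\phi_C(p)=\min_{a\in C}\phi^\ast(p-a)$, and let $\bm{\xi}^\phi_C(p)$ be the minimizing point. The anisotropic curvature measures $\mathcal{C}^\phi_m(C,\cdot)$ are defined (see \cite{HL00}) by requiring that
\begin{equation}\label{eq:steiner}
\Leb\big(\{p: 0<\bm{\delta}^\phi_C(p)\le\rho,\ \bm{\xi}^\phi_C(p)\in B\}\big)=\sum_{m=0}^n\rho^{n+1-m}\,\mathcal{C}^\phi_m(C,B)
\end{equation}
for all $\rho>0$ and all Borel sets $B\subseteq\partial C$. The subject of this note is the main theorem of Santilli's paper \cite{San21}.

\begin{Theorem}[{cf.\ \cite[Theorem 5.4]{San21}}]\label{thm:main}
Suppose $C\subseteq\R^{n+1}$ is a convex body, $m\in\{0,\ldots,n-1\}$, $\lambda>0$ and $\mathcal{C}^\phi_m(C,\cdot)=\lambda\,\mathcal{C}^\phi_n(C,\cdot)$. Then $\partial C=a+s\mathcal{W}^\phi$ for some $a\in\R^{n+1}$ and $s>0$.
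\end{Theorem}

\paragraph{} Several proofs are known. Santilli develops a Steiner formula for arbitrary closed sets and applies it to the complement of $C$. This yields a Heintze--Karcher inequality, whose equality case he settles with a criterion for positive reach and a classification of umbilical hypersurfaces. Andrews, Lei, Wei and Xiong \cite{ALWX21} treat smooth $\phi$, and derive the same inequality from a representation of the volume by the interior reach. As reported in \cite{HS22}, the theorem is already contained in Hug's thesis \cite[Theorem 2.43]{Hug99}, where the Heintze--Karcher inequality is Lemma 2.45. The Euclidean model for this approach is Kohlmann's paper \cite{Koh98}. These works also cover ground that we do not, such as linear combinations of curvature measures and, in \cite{HS22}, sets of positive reach. A different line of argument, followed in \cite{Sch25} for anisotropic area measures, rests on the Alexandrov--Fenchel inequalities and on the theorems of Bol and Favard on tangential bodies.

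\paragraph{} A convex body is star-shaped, so one may hope that the old computation suffices. We show that it does, for two reasons. First, the singular parts of the curvature measures are non-negative, and they enter Hsiung's inequalities with the favourable sign. One line therefore reduces every $m$ to the case $m=n-1$ of constant mean curvature. Second, the mean curvature of a convex graph bounds all its second derivatives. Hence in that case there are no singularities, and Jellett's argument applies. The Heintze--Karcher inequality, its equality case, and all analysis of the distance function inside $C$ disappear from the proof.

\paragraph{} Section \ref{sec:prelim} lists the textbook facts that we use. In Section \ref{sec:parallel} we parametrize the normals of $C$ by one parallel hypersurface, a standard device (see \cite{Zah86,Koh98,ALWX21}). Section \ref{sec:measures} expresses the curvature measures, the Minkowski formulae and the hypothesis on that hypersurface. These three statements are known (cf.\ \cite[Section 4]{San21}), and we prove them from scratch. Lemma \ref{lem:minkowski} is obtained as in \cite{San21}, and the comparison of total masses in Lemma \ref{lem:pointwise} is modelled on Schneider's argument \cite[Theorem 8.5.7]{Sch14}. Section \ref{sec:uniqueness} contains the regularity lemma and the proof of Theorem \ref{thm:main}. In the Euclidean setting, regularity under a bound on the mean curvature measure is known from Bangert's work \cite{Ban99}; we give a direct proof of what we need.

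\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge1$, the scalar product is written $\bullet$, and a convex body is a compact convex set with interior points. On a hypersurface, ``a.e.'' refers to $\Hn$. We use the divergence theorem, Rademacher's theorem, and the change of variables formula for injective Lipschitz maps on $\mathcal{C}^1$ manifolds \cite[3.1.6, 3.2.5, 3.2.20]{Fed69}.

\subsection{Norms and Wulff shapes}

The assumption on $\phi$ means that $\phi$ is $\mathcal{C}^2$ away from the origin and that $\phi-\gamma|\cdot|$ is convex for some $\gamma>0$. The body $W=\{\phi^\ast\le1\}$ has support function $\phi$. So for $u\in\Sn$ the point $\nabla\phi(u)$ is the only maximizer of $w\mapsto w\bullet u$ on $W$ \cite[Corollary 1.7.3]{Sch14}. In particular $\nabla\phi(u)\bullet u=\phi(u)$ and $\nabla\phi(\Sn)=\mathcal{W}^\phi$. Since the gradient of $\phi-\gamma|\cdot|$ is monotone,
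\begin{equation}\label{eq:monotoneW}
(\nabla\phi(u)-\nabla\phi(u'))\bullet(u-u')\ge\gamma|u-u'|^2\qquad\text{for }u,u'\in\Sn.
\end{equation}
The symmetric map $\Der^2\phi(u)$ annihilates $u$, and its restriction $Q_u$ to $u^\perp$ satisfies $Q_u\ge\gamma\Id$.

\subsection{Symmetric functions}

For $\kappa_1,\ldots,\kappa_n\ge0$ define $E_0=1,E_1,\ldots,E_n$ by $\prod_{i}(1+t\kappa_i)=\sum_{j}\binom nj E_jt^j$. Maclaurin's inequalities \cite[Theorem 52]{HLP52} state that
\begin{equation}\label{eq:maclaurin}
E_1\ge E_2^{1/2}\ge\cdots\ge E_n^{1/n}.
\end{equation}
For $n\ge2$, expanding the squares gives
\begin{equation}\label{eq:squares}
n^2(n-1)\,(E_1^2-E_2)=\sum_{i<j}(\kappa_i-\kappa_j)^2.
\end{equation}

\section{Parallel hypersurfaces of a convex body}\label{sec:parallel}

Fix a convex body $C$, translated so that the origin is an interior point. Let $N(C)$ be the set of pairs $(a,u)$ such that $a\in\partial C$ and $u$ is an outer unit normal of $C$ at $a$. Then
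\begin{equation}\label{eq:monotoneC}
(a-a')\bullet(u-u')\ge0\qquad\text{for }(a,u),(a',u')\in N(C).
\end{equation}
For $t\ge0$ we put $C_t=C+tW=\{\bm{\delta}^\phi_C\le t\}$ and $M_t=\partial C_t$. The function $\bm{\delta}^\phi_C$ is convex and vanishes on $C$, so $M_t=\{\bm{\delta}^\phi_C=t\}$ for $t>0$.

\begin{Lemma}\label{lem:parallel}
Suppose $t>0$. Then $(a,u)\mapsto p=a+t\nabla\phi(u)$ is a bijection of $N(C)$ onto $M_t$, and $\bm{\xi}^\phi_C(p)=a$. The vector $u$ is the only outer unit normal of $C_t$ at $p$, and it is a Lipschitz function of $p$. In particular $M_t$ is a $\mathcal{C}^{1,1}$-hypersurface.
\end{Lemma}

\begin{proof}
Let $a\in C$ and $w\in W$. The point $a+tw$ maximizes $x\mapsto x\bullet u$ on $C_t$ if and only if $(a,u)\in N(C)$ and $w=\nabla\phi(u)$. Hence the map has image $M_t$, and every outer unit normal at $p$ comes from a preimage of $p$. If $p,p'$ are the images of $(a,u),(a',u')$, then \eqref{eq:monotoneW} and \eqref{eq:monotoneC} give
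\[
(p-p')\bullet(u-u')\ge t\gamma|u-u'|^2,\qquad\text{so}\qquad |u-u'|\le(t\gamma)^{-1}|p-p'|.
\]
This proves injectivity and the assertions on $u$. Finally, a point $a'\in C$ nearest to $p$ gives a decomposition $p=a'+tw'$ with $w'\in W$. Then $w'=\nabla\phi(u)$ and $a'=a$.
\end{proof}

For $t>0$ let $\eta_t:M_t\to\Sn$ be the outer unit normal and let $\nu_t=\nabla\phi\circ\eta_t$. Both maps are Lipschitz. As on any convex $\mathcal{C}^{1,1}$-hypersurface, $\Der\eta_t$ is a.e.\ a symmetric, positive semidefinite endomorphism of the tangent space $\eta_t^\perp$. Moreover $\Der\nu_t=Q_{\eta_t}\Der\eta_t$.

We write $M,\eta,\nu$ for $M_1,\eta_1,\nu_1$, and $\xi(z)=z-\nu(z)=\bm{\xi}^\phi_C(z)$ for $z\in M$. By Lemma \ref{lem:parallel},
\[
F_t=\xi+t\nu:M\to M_t\qquad(t>0)
\]
is a bijection with $\eta_t\circ F_t=\eta$ and $\nu_t\circ F_t=\nu$. It is bi-Lipschitz, its inverse being $\Id+(1-t)\nu_t$. Note that $M$ at $z$ and $M_t$ at $F_t(z)$ have the same tangent space.

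\begin{Lemma}\label{lem:eigenvalues}
At a.e.\ point of $M$, the map $\Der\nu$ is diagonalizable and its eigenvalues $\chi_1,\ldots,\chi_n$ lie in $[0,1]$.
\end{Lemma}

\begin{proof}
Write $Q=Q_\eta$. The map $\Der\nu=Q\Der\eta$ is conjugate to the symmetric map $Q^{1/2}(\Der\eta)Q^{1/2}$. Let $\tau$ be an eigenvector with eigenvalue $\chi$. Then $\Der\xi(\tau)=(1-\chi)\tau$ and $\Der\eta(\tau)=\chi Q^{-1}\tau$. Applying \eqref{eq:monotoneC} along a curve in $M$ with initial velocity $\tau$, we get
\[
0\le\Der\xi(\tau)\bullet\Der\eta(\tau)=\chi(1-\chi)\;\tau\bullet Q^{-1}\tau.\qedhere
\]
\end{proof}

\begin{Definition}
We define bounded measurable functions $e_0,\ldots,e_n\ge0$, a.e.\ on $M$, by
\[
J_t:=\det(\Der\xi+t\Der\nu)=\prod_{i=1}^n(1-\chi_i+t\chi_i)=\sum_{j=0}^n\binom nj e_j\,t^j.
\]
On $M$ we also introduce the measure $d\mu=\phi(\eta)\,d\Hn$ and the function $h=(\xi\bullet\eta)/\phi(\eta)$.
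\end{Definition}

Thus $J_t>0$ is the Jacobian of $F_t$ for $t>0$, and $e_0=\det\Der\xi$. We have $h>0$ because the origin is interior to $C$. Where $e_0>0$ we set $\kappa_i=\chi_i/(1-\chi_i)\ge0$, so that
\begin{equation}\label{eq:eE}
e_j=e_0\,E_j(\kappa_1,\ldots,\kappa_n)\qquad\text{on }\{e_0>0\}.
\end{equation}

\section{Curvature measures and Minkowski formulae}\label{sec:measures}

\begin{Lemma}\label{lem:representation}
For $j=0,\ldots,n$ and every Borel set $B\subseteq\partial C$,
\[
\mathcal{C}^\phi_{n-j}(C,B)=\frac1{j+1}\binom nj\int_{\xi^{-1}(B)}e_j\,d\mu.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:parallel}, the Lipschitz map $(z,t)\mapsto F_t(z)$ takes $\xi^{-1}(B)\times(0,\rho]$ bijectively onto the set measured in \eqref{eq:steiner}. Its derivative in $z$ maps $\eta^\perp$ to itself with determinant $J_t$. Its derivative in $t$ is $\nu$, which has normal component $\nu\bullet\eta=\phi(\eta)$. So its Jacobian is $\phi(\eta)J_t$, and the left side of \eqref{eq:steiner} equals
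\begin{equation}\label{eq:tube}
\int_0^\rho\int_{\xi^{-1}(B)}J_t\,d\mu\,dt.
\end{equation}
Now compare the coefficients of $\rho^{j+1}$.
\end{proof}

\begin{Lemma}[Minkowski formulae]\label{lem:minkowski}
For $j=1,\ldots,n$,
\[
\int_Mh\,e_j\,d\mu=\int_Me_{j-1}\,d\mu.
\]
\end{Lemma}

\begin{proof}
For $t>0$, the divergence theorem and the substitution $p=F_t(z)$ give
\[
(n+1)\Leb(C_t)=\int_{M_t}p\bullet\eta_t(p)\,d\Hn(p)=\int_M(h+t)J_t\,d\mu.
\]
By \eqref{eq:tube} with $B=\partial C$, the derivative of $\Leb(C_t)$ is $\int_MJ_t\,d\mu$. Differentiating the last display therefore yields
\[
\int_M(nJ_t-t\,\partial_tJ_t)\,d\mu=\int_Mh\,\partial_tJ_t\,d\mu.
\]
Compare the coefficients of $t^{j-1}$ and use $(n-j+1)\binom n{j-1}=j\binom nj$.
\end{proof}

\begin{Lemma}\label{lem:pointwise}
Suppose $1\le k\le n$ and $\mathcal{C}^\phi_{n-k}(C,\cdot)=\frac1{k+1}\binom nk\,\mathcal{C}^\phi_n(C,\cdot)$. Then $e_k=e_0$ a.e.\ on $M$.
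\end{Lemma}

\begin{proof}
We first claim that $e_0(z)=0$ if $\eta$ is differentiable at $z$ and $\xi(z)=\xi(z')$ for some $z'\ne z$. Indeed, $u=\eta(z)$ and $u'=\eta(z')$ are distinct outer unit normals of $C$ at $a=\xi(z)$. They are not opposite, since $C$ has interior points. Their convex combinations are non-zero outer normals at $a$, and $\nabla\phi$ is $0$-homogeneous. So the curve
\[
s\mapsto a+\nabla\phi\big((1-s)u+su'\big),\qquad 0\le s\le1,
\]
lies in $M$, starts at $z$, and has $\xi=a$ along it. Its initial velocity $\Der^2\phi(u)(u'-u)$ is non-zero, because $u'$ is not parallel to $u$. Hence $\Der\xi(z)$ has a kernel, which proves the claim.

Let $A\subseteq M$ be compact and put $A'=\xi^{-1}(\xi(A))$. By the claim, $e_0=0$ a.e.\ on $A'\setminus A$. Lemma \ref{lem:representation} and the hypothesis, applied to $B=\xi(A)$, give
\[
\int_Ae_k\,d\mu\le\int_{A'}e_k\,d\mu=\int_{A'}e_0\,d\mu=\int_Ae_0\,d\mu.
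\]
As $A$ is arbitrary, $e_k\le e_0$ a.e. For $A=M$ the two integrals are equal, so $e_k=e_0$ a.e.
\end{proof}

\section{Regularity and uniqueness}\label{sec:uniqueness}

\begin{Lemma}\label{lem:regularity}
Suppose $e_1=e_0$ a.e.\ on $M$. Then $\partial C$ is of class $\mathcal{C}^{1,1}$ and $e_0>0$ a.e.\ on $M$.
\end{Lemma}

\begin{proof}
Let $H_t=\trace\Der\nu_t$ be the anisotropic mean curvature of $M_t$. Differentiating $\nu=\nu_t\circ F_t$, we find that a.e.
\[
H_t\circ F_t=\sum_{i=1}^n\frac{\chi_i}{1-\chi_i+t\chi_i}=\frac{\partial_tJ_t}{J_t}.
\]
The polynomial $\partial_tJ_t-nJ_t$ has bounded coefficients, and its constant term is $n(e_1-e_0)=0$. Hence
\begin{equation}\label{eq:L1}
\int_{M_t}|H_t-n|\,d\Hn=\int_M|\partial_tJ_t-nJ_t|\,d\Hn\to0\qquad\text{as }t\downarrow0.
\end{equation}

Fix $a\in\partial C$ and choose orthonormal coordinates in which $a$ lies on the negative last axis. Let $U\subseteq\R^n$ be an open ball about $0$ with $2U\times\{0\}$ in the interior of $C$. For $0\le t\le1$ the functions
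\[
f_t(y)=\min\{s:(y,s)\in C_t\}
\]
are convex and uniformly bounded on $2U$, hence uniformly Lipschitz on $U$. They converge pointwise to $f_0$ as $t\downarrow0$. The graph of $f_t$ over $U$ is an open piece of $M_t$, and for $t=0$ it contains $a$.

For $t>0$ we have $\eta_t=(\nabla f_t,-1)/\omega$ on this graph, where $\omega=(1+|\nabla f_t|^2)^{1/2}$. In particular $f_t\in\mathcal{C}^{1,1}(U)$. Let $v\in\R^n$ be a unit vector and $\tau=(v,\partial_vf_t)$, so that $|\tau|\le\omega$. Since $\Der\eta_t\ge0$ and $Q_{\eta_t}\ge\gamma\Id$, we have a.e.
\[
\partial_{vv}f_t=\omega\;\tau\bullet\Der\eta_t(\tau)\le\omega^3\trace\Der\eta_t\le\gamma^{-1}\omega^3H_t\le c\,H_t,
\]
where $c$ does not depend on $t$ or $v$. Thus, for $0\le\psi\in\mathcal{C}^\infty_c(U)$,
\[
0\le\int_Uf_t\,\partial_{vv}\psi\,dy\le cn\int_U\psi\,dy+c\,(\max\psi)\int_{M_t}|H_t-n|\,d\Hn.
\]
Letting $t\downarrow0$ and using \eqref{eq:L1}, we obtain $0\le\partial_{vv}f_0\le cn$ in the sense of distributions, for every $v$. The mollifications of $f_0$ then have Hessians between $0$ and $cn\Id$, so $f_0\in\mathcal{C}^{1,1}(U)$.

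Consequently the outer unit normal of $C$ is unique at every boundary point and is locally Lipschitz on $\partial C$. Since $z=\xi(z)+\nabla\phi(\eta(z))$ and $\eta(z)$ is the normal at $\xi(z)$, the map $\xi$ has a locally Lipschitz inverse. So $\Der\xi$ is injective wherever it exists, and $e_0=\det\Der\xi>0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=n-m$. By \eqref{eq:steiner} we have $\mathcal{C}^\phi_j(sC,sB)=s^j\mathcal{C}^\phi_j(C,B)$, so a dilation by $s$ multiplies $\lambda$ by $s^{-k}$. We may therefore assume that $\lambda=\frac1{k+1}\binom nk$, and that the origin is interior to $C$. Then $e_k=e_0$ a.e.\ by Lemma \ref{lem:pointwise}.

It follows that $e_j\ge e_0$ a.e.\ for $0\le j\le k$. Where $e_0=0$ this is trivial. Where $e_0>0$ we have $E_k=1$ by \eqref{eq:eE}, and so $E_j\ge1$ by \eqref{eq:maclaurin}. Using $h>0$ and Lemma \ref{lem:minkowski} twice, we get
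\[
\int_Me_0\,d\mu\le\int_Me_{k-1}\,d\mu=\int_Mh\,e_k\,d\mu=\int_Mh\,e_0\,d\mu\le\int_Mh\,e_1\,d\mu=\int_Me_0\,d\mu.
\]
Equality holds throughout, whence $e_1=e_0$ a.e. Lemma \ref{lem:regularity} now gives $e_0>0$, and thus $E_1=1$, a.e.\ on $M$.

If $n=1$, this says that $\kappa_1=1$ a.e. If $n\ge2$, Lemma \ref{lem:minkowski} with $j=1$ and $j=2$ gives
\[
\int_Mh\,e_0\,(E_1^2-E_2)\,d\mu=\int_Mh\,(e_1-e_2)\,d\mu=\int_M(e_0-e_1)\,d\mu=0,
\]
and \eqref{eq:squares} shows that $\kappa_1=\cdots=\kappa_n=1$ a.e.

In both cases every $\chi_i$ equals $\frac12$. As $\Der\nu$ is diagonalizable, $\Der\nu=\frac12\Id=\Der\xi$ a.e. The Lipschitz map $\xi-\nu$ is therefore equal to a constant $a$ on the connected hypersurface $M$, and
\[
\partial C=\xi(M)=a+\nu(M)=a+\mathcal{W}^\phi.\qedhere
\]
\end{proof}

\begin{Remark}
For $m\le n-2$ even Lemma \ref{lem:regularity} can be omitted. Once $e_1=e_0$, we have $E_1=E_k=1$ a.e.\ on $\{e_0>0\}$, with $k\ge2$. By \eqref{eq:maclaurin} and \eqref{eq:squares}, all $\kappa_i$ equal $1$ there, so $e_j\ge e_0$ a.e.\ on $M$ for every $j$. If $e_{j-1}=e_0$ a.e., then Lemma \ref{lem:minkowski} gives $\int h e_j\,d\mu=\int e_0\,d\mu=\int h e_0\,d\mu$, whence $e_j=e_0$ a.e. By induction $1=J_1=2^ne_0$ a.e., so $e_0>0$ a.e.
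\end{Remark}

\end{document}
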